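\documentclass[a4paper]{article}
\usepackage{a4,amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\clG}{\overline{G}}
\newcommand{\grad}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ut}{\tilde u}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Regularity at infinity for mixed problems\\ of $p$-Laplace type in unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

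\noindent{\small{\bf Abstract}.
We consider the mixed Dirichlet--Neumann problem for equations of $p$-Laplace type in unbounded domains made of a chain of cells with a Sobolev--Poincar\'e inequality. These include cylinders with rough cross-sections, horns, cones and layers. Two explicit series of local capacities characterize the regularity of the point at infinity and the uniqueness of bounded solutions, and the rate of decay is estimated from both sides. We also show that no such criterion holds in all domains, since regularity can then be changed by an arbitrarily small perturbation of the coefficients.}

\medskip
\noindent{\small\emph{Key words and phrases}: Boundary regularity, capacity, decay estimate, mixed boundary value problem, $p$-Laplace equation, unbounded domain, Wiener criterion.}

\section{Introduction}

A solution of an elliptic boundary value problem need not take its continuous Dirichlet data at every boundary point. The points where it does so for all data are called \emph{regular}. For the Laplace equation, Wiener~\cite{Wie} identified them by the divergence of a series of capacities. For equations of $p$-Laplace type, the corresponding condition is sufficient by Maz'ya~\cite{Maz} and necessary by Kilpel\"ainen--Mal\'y~\cite{KM}. In particular, regularity does not depend on the coefficients.

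For mixed problems, also called Zaremba problems, the same question arises at the point at infinity. Kerimov--Maz'ya--Novruzov~\cite{KMN} answered it for the Laplace equation in a half-cylinder and gave pointwise estimates. Weighted linear equations were treated in Bj\"orn~\cite{JB}. For the $p$-Laplace equation in a circular half-cylinder, Bj\"orn--Mwasa~\cite[Theorem~8.5]{BM1} obtained a criterion in terms of a condenser capacity adapted to the cylinder, and in~\cite{BM2} they extended it to general quasilinear equations in the same domain. Their proofs map the cylinder to a half-ball and then reflect it.

In this paper we study the equation
\begin{equation}\label{eq}
\Div\A(x,\grad u)=0\quad\text{in }G\setminus F,
\end{equation}
where $G\subset\R^n$, $n\ge2$, is an unbounded domain and $F\subset\clG$ is closed. Dirichlet data $f$ are given on $F$, and the conormal derivative vanishes on $\partial G\setminus F$. The operator has growth $1<p<\infty$ with respect to a measure $d\mu=w\,dx$, see Section~\ref{s-not}. Our geometric assumption is the following one, where $[v]_{s,E}=(\mu(E)^{-1}\int_E|v|^s\,d\mu)^{1/s}$.

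\begin{defi}\label{def-chain}
Let $h:\clG\to[0,\infty)$ be continuous, locally Lipschitz in $G$, and such that $h(x)\to\infty$ as $|x|\to\infty$. We call $G$ a \emph{chain domain}, with \emph{cells}
\[
U_j=\{x\in G:|h(x)-j|<1\},\quad j=0,1,\dots,
\]
if there are $q>p$, $K\ge1$ and $r_j>0$ such that for all $j$,
\begin{enumerate}
\item[(C1)] $|\grad h|\le K/r_j$ a.e.\ in $U_j$ and $1/K\le r_{j+1}/r_j\le K$;
\item[(C2)] $0<\mu(U_j\cup U_{j+1})\le K\mu(U_j\cap U_{j+1})$;
\item[(C3)] $\inf_{c\in\R}[v-c]_{q,U_j}\le Kr_j[\grad v]_{p,U_j}$ for all $v\in W^{1,p}(U_j,\mu)$.
\end{enumerate}
\end{defi}

No smoothness, doubling or extension property is required. Cylinders and horns over Lipschitz, John or H\"older cross-sections, layers, and $\R^n$ itself are chain domains, see Section~\ref{s-reg}. Put $F_j=\{x\in F:|h(x)-j|\le\frac12\}$ and
\[
\rho_j=\biggl(\frac{r_j^p}{\mu(U_j)}\biggr)^{1/(p-1)},\qquad
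\ga_j=\inf_v\int_{U_j}(|\grad v|^p+r_j^{-p}|v|^p)\,d\mu,
\]
where the infimum is over all $v\in W^{1,p}(U_j,\mu)$ with $v\ge1$ a.e.\ near $F_j$. We always assume that some $\ga_j$ is positive. The variational solution with data $f$ is denoted by $u_f$, and $\infty$ is \emph{regular} if $u_f(x)\to f(\infty)$ as $x\to\infty$ for every $f\in C(F\cup\{\infty\})$.

\begin{thm}\label{thm-main}
Let $G$ be a chain domain.
\begin{enumerate}
\item[(a)] The point at infinity is regular if and only if
\begin{equation}\label{Splus}
\sum_{j=0}^\infty\rho_j\biggl(\sum_{i=j}^\infty\ga_i\biggr)^{1/(p-1)}=\infty.
\end{equation}
\item[(b)] Bounded weak solutions are uniquely determined by their Dirichlet data if and only if
\begin{equation}\label{Sminus}
\sum_{j=0}^\infty\rho_j\biggl(\sum_{i=0}^j\ga_i\biggr)^{1/(p-1)}=\infty.
\end{equation}
\end{enumerate}
\end{thm}

In a half-cylinder with a Lipschitz cross-section, \eqref{Splus} becomes
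\begin{equation}\label{cyl}
\sum_{j=0}^\infty\biggl(\sum_{i=j}^\infty C_p(F_i)\biggr)^{1/(p-1)}=\infty,
\end{equation}
where $C_p$ is the usual Sobolev capacity in $\R^n$. Thus the adapted capacity of \cite{BM1} and \cite{BM2} is not needed. For $p=2$, \eqref{cyl} is the condition $\sum_j jC_2(F_j)=\infty$ of~\cite{KMN}.

The rate of convergence is governed by the numbers
\[
\la_j=\rho_j\sup_{k\ge j}\min\biggl\{\biggl(\sum_{i=j}^k\ga_i\biggr)^{1/(p-1)},\biggl(\sum_{i=j}^k\rho_i\biggr)^{-1}\biggr\}\le1.
\]

\begin{thm}\label{thm-decay}
Let $G$ be a chain domain. There are $c,C,\de>0$, depending only on $p$, $q$, $K$ and the ellipticity constants, with the following properties.
\begin{enumerate}
\item[(a)] If $f\in C(F\cup\{\infty\})$, $f(\infty)=0$ and $0\le a\le j$ are integers, then
\[
\sup_{\{h>j\}}|u_f|\le\sup_{F\cap\{h\ge a\}}|f|+C\sup_F|f|\,\exp\biggl(-c\sum_{i=a}^j\la_i\biggr).
\]
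\item[(b)] Assume that $\ga_j\le\de\rho_j^{1-p}$ for all large $j$. If $a$ is large and $f=\min\{1,(a+1-h)_+\}$, then there is $c_a>0$ such that for all $j$,
\[
\sup_{\{h>j\}}u_f\ge c_a\exp\biggl(-C\sum_{i=0}^j\la_i\biggr).
\]
\end{enumerate}
\end{thm}

Some smallness assumption is needed in (b), since $F$ could otherwise cut off the domain and make $u_f$ vanish near infinity.

It is natural to ask for a criterion which, like Wiener's, is valid in \emph{every} domain. There is none.

\begin{thm}\label{thm-counter}
For all $1<p<\infty$, $n\ge2$ and $b>1$, there is a locally Lipschitz domain $G\subset(0,1)^{n-1}\times(0,\infty)$ with the following properties.
\begin{enumerate}
\item[(a)] There are a closed set $F\subset\partial G$ and a measurable $a:G\to\{1,b\}$ such that $\infty$ is irregular for $\Delta_pu=0$ but regular for $\Div(a|\grad u|^{p-2}\grad u)=0$.
\item[(b)] If $p\ne2$, there are closed sets $F^1,F^2,F^3\subset\partial G$, all containing the base $\clG\cap\{x_n=0\}$, such that $\infty$ is regular for $\Delta_pu=0$ with $F=F^1\cup F^2\cup F^3$ but irregular with each $F^i$. In fact, the three solutions with data $1$ on the base and $0$ on the rest of $F^i$ are at least $\frac9{10}$ on a common sequence of sets which tend to $\infty$ and separate it from the base.
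\end{enumerate}
\end{thm}

By (a), no condition on $p$, $G$ and $F$ alone characterizes regularity for all equations~\eqref{eq}. By (b), when $p\ne2$, no series of powers of subadditive set functions does so even for the $p$-Laplacian. We do not claim that the chain condition is necessary for Theorem~\ref{thm-main}.

Our proofs are carried out directly in $G$. The upper estimate follows the method of Maz'ya~\cite{Maz}. For the lower one we modify the solution in separated shells, an idea from Trudinger--Wang~\cite{TW}. Comparison with a one-dimensional discrete problem was used in the linear case in~\cite{KMN}, and the pair \eqref{Splus}--\eqref{Sminus} resembles Feller's classification of boundary points for one-dimensional diffusions. Theorem~\ref{thm-counter} transplants the behaviour of nonlinear harmonic measures on trees, see Kaufman--Llorente--Wu~\cite{KLW}, to a Euclidean domain. Related phenomena were found by Llorente--Manfredi--Wu~\cite{LMW} and Lyons~\cite{Ly}.

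Outside cylinders, Ibragimov--Grigor'yan~\cite{IG} announced a criterion for linear equations in domains with one exit to infinity, stated in terms of potentials. For the pure Dirichlet problem, regularity at infinity for $p\ge n$ was characterized by Bj\"orn--Bj\"orn--Manolis~\cite{BBM}, and uniqueness of bounded solutions of linear equations by Abdulla~\cite{Ab}. See Hao~\cite{Hao} for a nonlinear counterpart on graphs.

Sections~\ref{s-not} and~\ref{s-ex} formulate and solve the mixed problem. Sections~\ref{s-loc} and~\ref{s-cap} contain local estimates for solutions and estimates for capacities. Theorem~\ref{thm-decay} is proved in Section~\ref{s-dec}, and Theorem~\ref{thm-main} in Section~\ref{s-reg}, together with examples. The domain in Theorem~\ref{thm-counter} is constructed in Section~\ref{s-counter}.

\section{Notation and formulation of the mixed problem}\label{s-not}

The weight $w>0$ is integrable on bounded subsets of $G$, and $w^{1/(1-p)}\in L^1_{\rm loc}(G)$. The mapping $\A$ is measurable in $x$ and continuous in $\xi$. For a.e.\ $x$, all $\xi\ne\xi'$ and all $t\ne0$ it satisfies
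\begin{gather*}
\A(x,\xi)\cdot\xi\ge\alpha_1w|\xi|^p,\qquad|\A(x,\xi)|\le\alpha_2w|\xi|^{p-1},\\
(\A(x,\xi)-\A(x,\xi'))\cdot(\xi-\xi')>0,\qquad\A(x,t\xi)=t|t|^{p-2}\A(x,\xi),
\end{gather*}
where $\alpha_1,\alpha_2>0$. We write
\[
\E(u,\phi)=\int_G\A(x,\grad u)\cdot\grad\phi\,dx.
\]
Suprema, infima and limits of Sobolev functions are essential ones.

Let $W$ consist of the functions which, together with their distributional gradients, belong to $L^p(G\cap B,\mu)$ for every ball $B$. Let $W_F$ be the closure in $W$ of the functions vanishing a.e.\ near $F$, and let $V_F$ consist of those $v\in W_F$ which have \emph{finite energy}, i.e.\ $\grad v\in L^p(G,\mu)$. Since the lattice operations are continuous in $W$,
\begin{equation}\label{ideal}
v\in W,\quad v'\in W_F\quad\text{and}\quad|v|\le|v'|\qquad\Longrightarrow\qquad v\in W_F.
\end{equation}
Let $\D$ be the set of $f\in W\cap C(\clG)$ which equal a constant $f(\infty)$ outside a bounded set.

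\begin{defi}
A function $u\in W$ is a \emph{weak solution} with data $f\in\D$ if $u-f\in W_F$ and $\E(u,\phi)=0$ for all $\phi\in V_F$ with bounded support. It is a \emph{variational solution} if it has finite energy and this identity holds for all $\phi\in V_F$.
\end{defi}

Theorem~\ref{thm-main}(b) refers to weak solutions with data in $\D$. A bounded $v\in W$ is a \emph{subsolution} in an open set $\Omega\subset G$ if $\E(v,\phi)\le0$ for all bounded $0\le\phi\in W$ with bounded support which vanish a.e.\ in $G\setminus\Omega$. These test functions need not vanish on $\partial G$ or on $F$. If $-v$ is a subsolution, then $v$ is a \emph{supersolution}.

Until the end of Section~\ref{s-reg}, $G$ is a chain domain. We put
\[
\ka_j=\rho_j^{1-p}=r_j^{-p}\mu(U_j),\qquad U_j^t=\{x\in G:|h(x)-j|<t\},
\]
and let $\bar v_j$ be the $\mu$-average of $v$ over $U_j$. Note that $\ga_j\le\ka_j$, and that $\mu(U_j)$, $\rho_j$ and $\ka_j$ change by bounded factors when $j$ changes by $1$. Constants $c$ and $C$, and those implicit in $\simeq$, may depend on $p,q,K,\alpha_1,\alpha_2$ and on the parameters $m$ and $s$ below, but not on $j$ or $F$. A \emph{cut-off function} is a piecewise linear function of $h$ with values in $[0,1]$.

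\section{Existence of solutions}\label{s-ex}

For an integer $m\ge1$, the set $U_j^m$ is the union of the cells $U_i$ with $|i-j|<m$. Comparing averages over consecutive cells by (C2) and (C3), we get
\begin{equation}\label{SP}
[v-\bar v_j]_{q,U_j^m}^p\le\frac C{\ka_j}\int_{U_j^m}|\grad v|^p\,d\mu.
\end{equation}
In particular, if $v=0$ on at least half of some cell $U_i\subset U_j^m$, then
\begin{equation}\label{P0}
\int_{U_j^m}|v|^p\,d\mu\le Cr_j^p\int_{U_j^m}|\grad v|^p\,d\mu.
\end{equation}
If $v$ agrees in $U_j$ with a function in $W_F$, then
\begin{equation}\label{capP}
\ga_j|\bar v_j|^p\le C\int_{U_j}|\grad v|^p\,d\mu.
\end{equation}
Indeed, we may assume that $v=0$ near $F_j$ and $\bar v_j\ne0$. Then $1-v/\bar v_j$ is admissible for $\ga_j$, and \eqref{SP} applies.

Since some $\ga_j>0$, \eqref{SP} and \eqref{capP} show that $V_F$ is a reflexive Banach space with the norm $\|\grad v\|_{L^p(G,\mu)}$. By the Browder--Minty theorem, each $f\in\D$ has a unique variational solution $u_f$. If $f\le g$ on $F$ and $\eps>0$, then $(u_f-u_g-\eps)_+\in V_F$ by \eqref{ideal}, and testing both equations with it shows that $u_f\le u_g$. Hence
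\[
\sup_G|u_f-u_g|\le\sup_F|f-g|,
\]
and $u_f$ is defined for all $f\in C(F\cup\{\infty\})$ by uniform approximation.

\begin{lem}\label{lem-sub}
Let $u$ be a bounded weak solution with data $f\le k$ on $F\cap\{a\le h\le b\}$, where $-\infty\le a<b\le\infty$, and let $v=(u-k)_+$. Let $\phi\in W$ be bounded, have bounded support and vanish outside $\{a<h<b\}$. Then
\[
\phi v\in V_F,\qquad\E(v,\phi v)=0,\qquad\text{and}\qquad\E(v,\phi)\le0\ \text{ if }\phi\ge0.
\]
If $u=u_f$, then $\phi$ may have finite energy instead of bounded support.
\end{lem}

\begin{proof}
We have $|\phi|(v-\eps)_+\le|\phi|\,|u-f|+|\phi|(f-k-\eps)_+$, and the last term vanishes near $F$. Using \eqref{ideal} and letting $\eps\to0$, we see that $\phi v\in V_F$. Thus $\E(v,\phi v)=\E(u,\phi v)=0$. If $\phi\ge0$, test with $\phi\min\{1,v/\eps\}$, discard the nonnegative term containing $\A(x,\grad v)\cdot\grad v$, and let $\eps\to0$.
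\end{proof}

In the situation of the lemma, put $M_j=\sup_{U_j}v$. Taking $\phi=(v-\max\{M_i,M_l\})_+$ in $\{i<h<l\}$ and $\phi=0$ elsewhere gives the maximum principle
\begin{equation}\label{max1}
M_j\le\max\{M_i,M_l\}\quad\text{for }a\le i<j<l\le b.
\end{equation}
If $u=u_f$ and $b=\infty$, we get in the same way that
\begin{equation}\label{max2}
M_j=\sup_{\{h>j-1\}}v\quad\text{for }j\ge a.
\end{equation}

\section{Local estimates}\label{s-loc}

Moser's iteration needs the Sobolev--Poincar\'e inequality on one scale only, if it is combined with the following lemma of Bombieri--Giusti~\cite{BG}, see Saloff-Coste~\cite[Lemma~2.2.6]{SC}. Let $E_t$, $m\le t\le m+1$, be increasing measurable subsets of a probability space $E_{m+1}$, let $0<s_0\le\infty$ and let $g>0$. Assume that $\{\log g>\tau\}$ has measure at most $C/\tau$ for all $\tau>0$, and that
\begin{equation}\label{BG}
\|g\|_{L^{s_0}(E_t)}\le(C(t'-t)^{-N})^{1/s-1/s_0}\|g\|_{L^s(E_{t'})}
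\end{equation}
whenever $t<t'$ and $0<s\le\min\{1,s_0/2\}$. Then $\|g\|_{L^{s_0}(E_m)}$ has a bound depending only on $C$, $N$ and $s_0$.

\begin{lem}\label{lem-moser}
Let $m\ge1$ be an integer and $\chi=q/p$.
\begin{enumerate}
\item[(a)] If $v$ is a nonnegative subsolution in $U_j^{m+2}$ and $s>0$, then $\sup_{U_j^m}v\le C[v]_{s,U_j^{m+2}}$.
\item[(b)] If $v$ is a nonnegative supersolution in $U_j^{m+2}$ and $0<s<\chi(p-1)$, then $[v]_{s,U_j^m}\le C\inf_{U_j^m}v$.
\item[(c)] If $v$ is a nonnegative supersolution in $U_j^{m+3}$, then
\[
\frac1{r_j}\int_{U_j^m}|\grad v|^{p-1}\,d\mu\le C\ka_j\Bigl(\inf_{U_j^m}v\Bigr)^{p-1}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Adding a small constant, we may assume that $v$ is bounded away from $0$. Let $s>p-1$ for subsolutions and $s<p-1$ for supersolutions. Testing with $\eta^pv^{s-p+1}$, where $\eta$ is a cut-off function vanishing outside $U_j^{m+2}$, gives
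\begin{equation}\label{cacc}
\int\eta^pv^{s-p}|\grad v|^p\,d\mu\le\frac C{|s-p+1|^p}\int v^s|\grad\eta|^p\,d\mu.
\end{equation}
Let $E_t=U_j^t$ and normalize $\mu$ on $E_{m+1}$. By (C1) and \eqref{SP}, applied to $\eta v^{s/p}$,
\begin{equation}\label{iter}
\|v^s\|_{L^\chi(E_t)}\le\frac C{(t'-t)^p}\biggl(1+\frac{|s|}{|s-p+1|}\biggr)^p\|v^s\|_{L^1(E_{t'})}
\end{equation}
for $m\le t<t'\le m+1$, with $C$ independent of $s$.

Iteration over the exponents $p\chi^i$ gives $\sup_{E_t}v\le C(t'-t)^{-N}\|v\|_{L^p(E_{t'})}$ for subsolutions. Part (a) follows from this by H\"older's inequality if $s\ge p$, and by the usual interpolation and absorption if $s<p$, cf.~\cite[Chapter~3]{HKM}.

For supersolutions, iteration over the exponents $-s\chi^i$ gives \eqref{BG} for $g=1/v$ and $s_0=\infty$. If $0<s_0<\chi(p-1)$, then a finite iteration over the exponents $s_0\chi^{-i}$, $i\ge1$, which stay away from $p-1$, gives \eqref{BG} for $g=v$. By \eqref{cacc} with $s=0$ and \eqref{SP}, there is a constant $k$ with $[\log v-k]_{p,E_{m+1}}\le C$. Applying the lemma above to $e^{-k}v$ and $e^k/v$ proves (b).

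For (c), fix $0<\eps<\min\{p-1,\chi-1\}$. H\"older's inequality bounds $\int_{U_j^m}|\grad v|^{p-1}\,d\mu$ by
\[
\biggl(\int_{U_j^m}v^{-1-\eps}|\grad v|^p\,d\mu\biggr)^{(p-1)/p}\biggl(\int_{U_j^m}v^{(1+\eps)(p-1)}\,d\mu\biggr)^{1/p}.
\]
Now use \eqref{cacc} with $s=p-1-\eps$, and then (b) on $U_j^{m+1}$ in both factors.
\end{proof}

\section{Capacity estimates}\label{s-cap}

We shall compare the mixed problem with the discrete variational problem
\[
\Lambda_j=\inf\biggl\{\sum_{i=j}^\infty(\ka_i|z_i-z_{i-1}|^p+\ga_i|z_i|^p):z_{j-1}=1\biggr\}.
\]

\begin{lem}\label{lem-disc}
We have $\rho_j\Lambda_j^{1/(p-1)}\simeq\la_j$ and $\la_{j+1}\le C\la_j$. Moreover, \eqref{Splus} holds if and only if $\sum_j\la_j=\infty$.
\end{lem}

\begin{proof}
Fix $j$ and let $A_k=\sum_{i=j}^k\ga_i$ and $B_k=(\sum_{i=j}^k\rho_i)^{1-p}$, so that $(\la_j/\rho_j)^{p-1}=\sup_k\min\{A_k,B_k\}$. An admissible sequence either satisfies $z_i\ge\frac12$ for $j\le i\le k$, or $\sum_{i=j}^k|z_i-z_{i-1}|\ge\frac12$. Using H\"older's inequality in the second case, we get $\Lambda_j\ge2^{-p}\min\{A_k,B_k\}$.

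Conversely, if $A_k\le B_k$ for all $k$, then $z\equiv1$ gives $\Lambda_j\le\sup_kA_k$. Otherwise, let $k$ be the first index with $A_k>B_k$, and take
\[
z_i=\biggl(1-\frac{\rho_j+\dots+\rho_i}{\rho_j+\dots+\rho_k}\biggr)_+.
\]
Then $\Lambda_j\le A_{k-1}+B_k\le2(\la_j/\rho_j)^{p-1}$, where $A_{j-1}=0$. This proves the first claim.

Next, let $\beta=\ga_j+\Lambda_{j+1}$ and $\ell_j=\rho_j\Lambda_j^{1/(p-1)}$. By homogeneity, $\Lambda_j=\min_z(\ka_j|1-z|^p+\beta|z|^p)$. Computing this minimum gives
\begin{equation}\label{ricc}
\Lambda_j=(1-\ell_j)^{p-1}(\ga_j+\Lambda_{j+1}),\qquad1-\ell_j=(1+\rho_j\beta^{1/(p-1)})^{-1}.
\end{equation}
As $\beta\le\ka_j+\ka_{j+1}$, we have $1-\ell_j\ge c$, and hence $\Lambda_{j+1}\le C\Lambda_j$.

Finally, $\la_j$ is at most the $j$th term in \eqref{Splus}. If $\sum_j\la_j<\infty$, then $P=\prod_j(1-\ell_j)^{p-1}>0$. Iterating \eqref{ricc} gives $\Lambda_j\ge P\sum_{i\ge j}\ga_i$, so the series in \eqref{Splus} converges.
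\end{proof}

By truncating an admissible function for $\ga_i$ and multiplying it by a cut-off function, we find for every $\eps_i>0$ a function $0\le\psi_i\le1$ in $W$ such that $\psi_i=1$ near $F_i$, $\psi_i=0$ outside $U_i^{3/4}$, and
\begin{equation}\label{psi}
\int_G(|\grad\psi_i|^p+r_i^{-p}\psi_i^p)\,d\mu\le C\ga_i+\eps_i.
\end{equation}

\begin{lem}\label{lem-psi}
For $j\ge1$ and $\eps>0$, there is $0\le\psi\le1$ in $W$ such that $\psi=0$ on $\{h\le j-1\}$, $\psi=1$ near $F\cap\{h\ge j\}$, and $\int_G|\grad\psi|^p\,d\mu\le C\Lambda_j+\eps$.
\end{lem}

\begin{proof}
Let $z$ be almost extremal for $\Lambda_j$, with $0\le z_i\le1$. Let $\zeta$ be piecewise linear with $\zeta=1$ on $[0,j-1]$ and $\zeta(i)=z_i$ for $i\ge j$. Put
\[
\psi=1-\zeta(h)\Bigl(1-\max_{i\ge j}\psi_i\Bigr).
\]
By (C1), the energy of $\zeta(h)$ is at most $C\sum_i\ka_i|z_i-z_{i-1}|^p$. On $U_i$ we have $\zeta(h)\le z_i+|z_i-z_{i-1}|+|z_{i+1}-z_i|$. The estimate now follows from \eqref{psi} and $\ga_i\le\ka_i$, provided that $\sum_i\eps_i$ is small.
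\end{proof}

\section{Decay estimates}\label{s-dec}

\begin{proof}[Proof of Theorem~\ref{thm-decay}(a)]
By approximation, it suffices to prove the estimate for $f\in\D$. Let $k=\sup_{F\cap\{h\ge a\}}|f|$, $v=(u_f-k)_+$ and $M_j=\sup_{U_j}v$. We claim that
\begin{equation}\label{upstep}
M_j\le(1-c\la_j)M_{j-4}\quad\text{for }j\ge a+5.
\end{equation}
We may assume that $M:=M_{j-4}>0$. By Lemma~\ref{lem-sub} and \eqref{max2}, $g=M-v$ is a nonnegative supersolution in $U_j^5$. Its infimum over $U_j$ is $d:=M-M_j$.

Let $\eta$ be the cut-off function which is $0$ for $h\le j-2$ and $1$ for $h\ge j-1$. Since $\E(v,\eta v)=0$, Lemma~\ref{lem-moser}(c) gives
\[
\int_{\{h>j-1\}}|\grad v|^p\,d\mu\le\frac{CM}{r_j}\int_{U_j^2}|\grad g|^{p-1}\,d\mu\le CM\ka_jd^{p-1}.
\]
Test $\Lambda_j$ with $z_i=\bar v_i/M$, $i\ge j$. By Lemma~\ref{lem-moser}(b),
\[
M^p|z_j-1|^p=\bar g_j^{\,p}\le M[g]_{p-1,U_j}^{p-1}\le CMd^{p-1}.
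\]
The remaining terms are controlled by the energy of $v$ in $\{h>j-1\}$, because of \eqref{SP} and \eqref{capP}. Hence $M^p\Lambda_j\le CM\ka_jd^{p-1}$, and \eqref{upstep} follows from Lemma~\ref{lem-disc}.

Now iterate \eqref{upstep}, using $\la_i\le1$ and $\la_i+\dots+\la_{i+3}\le C\la_i$. Together with \eqref{max2}, this gives the upper bound for $u_f$. The same argument applies to $-u_f$.
\end{proof}

For the lower estimate, we remove the Dirichlet condition from a few cells. Let $u\ge0$ be a subsolution in $U_j^3$, and let $X_j$ consist of the functions in $W$ vanishing a.e.\ outside $U_j^3$. By \eqref{P0} and the Browder--Minty theorem, there is a unique $u^j\in u+X_j$ such that $\E(u^j,\phi)=0$ for all $\phi\in X_j$. Testing with truncations shows that
\begin{equation}\label{mod}
u\le u^j\le\sup_{U_j^4}u\quad\text{in }U_j^3.
\end{equation}
We put $N_j=\inf_{U_j}u^j$.

\begin{prop}\label{prop-step}
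Let $j\ge10$ and $u=u_f\ge0$, where $f\in\D$ vanishes on $F\cap\{h\ge j-5\}$. Let $0\le\psi\le1$ have finite energy, vanish on $\{h\le j-5\}$ and equal $1$ near $F\cap\{h\ge j-4\}$. Then
\[
N_j-N_{j+6}\le C\rho_jM\biggl(\int_G|\grad\psi|^p\,d\mu\biggr)^{1/(p-1)},\qquad\text{where }M=\sup_{\{h>j-5\}}u.
\]
The mirror statement also holds: if $f$ vanishes on $F\cap\{h\le j+5\}$, while $\psi$ vanishes on $\{h\ge j+5\}$ and equals $1$ near $F\cap\{h\le j+4\}$, then $N_j-N_{j-6}$ has the same bound with $M=\sup_Gu$.
\end{prop}

\begin{proof}
The two proofs are symmetric, and we give the first one. Let $\eta$ be the cut-off function which is $0$ for $h\le j-4$ and $1$ for $h\ge j-3$, and set $\Phi=-\E(u,\eta)\ge0$. The function $(\eta-\psi^p)_+$ belongs to $V_F$, and $\psi^p+(\eta-\psi^p)_+-\eta\ge0$. Lemma~\ref{lem-sub} therefore gives $\Phi\le-\E(u,\psi^p)$. It also gives $\E(u,\psi^pu)=0$, whence $\int\psi^p|\grad u|^p\,d\mu\le CM^p\int|\grad\psi|^p\,d\mu$. By H\"older's inequality,
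\begin{equation}\label{flux}
\Phi\le CM^{p-1}\int_G|\grad\psi|^p\,d\mu.
\end{equation}

Let $\ut$ equal $u^j$ in $U_j^3$, $u^{j+6}$ in $U_{j+6}^3$, and $u$ elsewhere. We claim that $\E(\ut,\phi)\le0$ for every bounded $\phi\ge0$ of finite energy which vanishes on $\{h\le j-5\}$. With $\theta=\min\{1,(\ut-u)/\eps\}$, we have $\E(\ut,\phi\theta)=0$ and $\E(u,\phi(1-\theta))\le0$. Add these relations and discard the term containing $\grad\theta$, which is nonnegative by monotonicity. This yields
\[
\int_G(\theta\A(x,\grad\ut)+(1-\theta)\A(x,\grad u))\cdot\grad\phi\,dx\le0.
\]
The claim follows as $\eps\to0$, since $\grad\ut=\grad u$ a.e.\ on $\{\ut=u\}$.

Let $v=(N_j-\ut)_+$ in $\{h>j\}$ and $v=0$ elsewhere. Then $v$ vanishes in $U_j$, so $v\in W$. For $s>0$, apply the claim to $\phi=s\eta-\min\{v,s\}$. Since $\ut=u$ in $\{j-4<h<j-3\}$, we obtain
\[
\alpha_1\int_G|\grad\min\{v,s\}|^p\,d\mu\le-\E(\ut,\min\{v,s\})\le s\Phi.
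\]
By \eqref{P0},
\[
\mu(\{v\ge s\}\cap U_j^9)\le C\mu(U_j)(\rho_j\Phi^{1/(p-1)}/s)^{p-1}.
\]
Thus $[v]_{(p-1)/2,U_{j+6}^3}\le C\rho_j\Phi^{1/(p-1)}$. In $U_{j+6}^3$, the function $v=(N_j-u^{j+6})_+$ is a subsolution, by the argument in Lemma~\ref{lem-sub}. Lemma~\ref{lem-moser}(a) now gives
\[
N_j-N_{j+6}\le\sup_{U_{j+6}}v\le C\rho_j\Phi^{1/(p-1)},
\]
and \eqref{flux} completes the proof.
\end{proof}

To iterate this estimate, we need a Harnack inequality which tolerates a small Dirichlet set. For $u\ge0$, let $M_j=\sup_{U_j}u$ and let $m_j$ be the least $k\ge0$ such that $\mu(\{u>k\}\cap U_j)\le\frac12\mu(U_j)$.

\begin{lem}\label{lem-doub}
There is $\de>0$ with the following property. Assume that $\ga_i\le\de\ka_i$ for $i\ge j_0$. Let $u=u_f\ge0$, where $f\in\D$ and $f(\infty)=0$, and assume that $m_{j_1}>0$ for some $j_1\ge j_0+4$. Then $0<M_j\le Cm_j$ and $M_j\le CM_{j+1}$ for all large $j$.
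\end{lem}

\begin{proof}
Let $\de\le1$, $j\ge j_0+4$ and $\psi=\max_{|i-j|\le4}\psi_i$. By \eqref{psi}, we may assume that
\[
\int_G|\grad\psi|^p\,d\mu\le C\de\ka_j\quad\text{and}\quad\mu(\{\psi>\tfrac12\})\le C\de\mu(U_j).
\]
Let $\eta$ be a cut-off function which is $1$ in $U_j^3$ and $0$ outside $U_j^4$. Then $\eta(1-\psi)$ vanishes near $F$. Testing with $\eta^p(1-\psi)^p(u+\eps)^{1-p}$ and letting $\eps\to0$ gives
\[
\int_{U_j^3\cap\{u>0\}}(1-\psi)^p\frac{|\grad u|^p}{u^p}\,d\mu\le C\ka_j.
\]
For $k>m_j$ and $T>0$, the function $(1-\psi)\min\{1,T^{-1}\log_+(u/k)\}$ vanishes on half of $U_j$, and its energy in $U_j^3$ is at most $C(T^{-p}+\de)\ka_j$. Using \eqref{P0} and letting $k\to m_j$, we get
\begin{equation}\label{dist}
\mu(\{u>e^Tm_j\}\cap U_j^3)\le C(T^{-p}+\de)\mu(U_j).
\end{equation}
Taking $T$ large, we find a constant $B$, the same for all sufficiently small $\de$, such that $m_i\le Bm_j$ when $|i-j|\le2$. In particular, $m_j>0$ for $j\ge j_1$.

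For large $j$, Lemma~\ref{lem-moser}(a), \eqref{max2} and \eqref{dist} give
\[
M_j\le Ce^Tm_j+C(T^{-p}+\de)^{1/p}M_{j-2}.
\]
Now fix $T$ and $\de$ so that the last coefficient is at most $1/(2B)$. Then $M_j/m_j\le C+\frac12M_{j-2}/m_{j-2}$. Hence $M_j\le Cm_j$ for large $j$, and also $m_j\le Bm_{j+1}\le BM_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-decay}(b)]
Let $\ga_i\le\de\ka_i$ for $i\ge j_0$, and let $\ga_{i_0}>0$. Fix $j_1\ge\max\{j_0+4,i_0\}$ and let $a\ge j_1+4$. By Lemma~\ref{lem-sub}, applied to $-u$, the function $u=u_f$ is a nonnegative supersolution in $\{h<a\}$. By \eqref{capP}, applied to $1-u$, it does not vanish identically in $U_{i_0}$. Lemma~\ref{lem-moser}(b), used on $U_0^{j_1+1}$, then shows that $m_{j_1}>0$. Thus Lemma~\ref{lem-doub} applies.

For large $j$, \eqref{mod} and Lemma~\ref{lem-moser}(b) give
\[
cM_j\le c[u^j]_{p-1,U_j}\le CN_j\le CM_{j-3}\le CM_j.
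\]
So $N_j\simeq M_j\simeq M_{j+1}$. Proposition~\ref{prop-step}, together with Lemmas~\ref{lem-disc} and~\ref{lem-psi}, now yields
\[
N_{j+6}\ge\max\{c,1-C\la_{j-4}\}N_j\ge\exp(-C'\la_{j-4})N_j.
\]
Iterating this inequality and using \eqref{max2} concludes the proof.
\end{proof}

\section{Boundary regularity and uniqueness at $\infty$}\label{s-reg}

\begin{proof}[Proof of Theorem~\ref{thm-main}(a)]
If \eqref{Splus} holds, then $\sum_j\la_j=\infty$ by Lemma~\ref{lem-disc}. Apply Theorem~\ref{thm-decay}(a) to $f-f(\infty)$, and let first $j\to\infty$ and then $a\to\infty$. This shows that $\infty$ is regular.

If the series in \eqref{Splus} converges, then $\ga_j\rho_j^{p-1}\to0$ and $\sum_j\la_j<\infty$. Theorem~\ref{thm-decay}(b) provides data with $f(\infty)=0$ such that $u_f$ does not tend to~$0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(b)]
We distinguish three cases. In the first two, $u$ is a bounded weak solution with data $f\in\D$, and we may assume that $f=0$ on $\{h\ge a\}$.

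\emph{Case 1: $\sum_j\rho_j=\infty$.} Then \eqref{Sminus} holds, since some $\ga_i>0$. Consider the cut-off function which is $1$ for $h<j$ and whose values at the integers are the numbers $z_i$ from the proof of Lemma~\ref{lem-disc}. Its energy is at most $C(\rho_j+\dots+\rho_k)^{1-p}$. Hence there are cut-off functions $\eta_\nu\to1$ with bounded support whose energies tend to $0$. Testing with $\eta_\nu^p(u-f)$ shows that $u$ has finite energy. Testing both equations with $\eta_\nu(u-u_f)$ and letting $\nu\to\infty$ then gives $u=u_f$.

\emph{Case 2: $\sum_j\rho_j<\infty$ and \eqref{Sminus} holds.} Let $v=u_+$ and $M_j=\sup_{U_j}v$. By \eqref{max1}, the bounded sequence $M_j$ is eventually monotone. Hence it has a limit $L$, and the numbers $d_j=\max_{|i-j|\le3}M_i-M_j$ are summable. For large $j$, the function $M_j+d_j-v$ is a nonnegative supersolution in $U_j^4$, with infimum $d_j$ over $U_j$. Lemma~\ref{lem-moser}(b) and (c) show that $\bar v_j\to L$ and
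\[
T_j:=\frac1{r_j}\int_{U_j}|\grad v|^{p-1}\,d\mu\le C\ka_jd_j^{p-1}.
\]
Suppose that $L>0$, and fix $l>a$ such that $\bar v_i\ge L/2$ for $i\ge l$. Let $\eta$ be the cut-off function which is $1$ on $\{l\le h\le j\}$ and $0$ outside $\{l-1<h<j+1\}$. From \eqref{capP} and $\E(v,\eta v)=0$ we get
\[
L^p\sum_{l<i<j}\ga_i\le C\int_{\{l<h<j\}}|\grad v|^p\,d\mu\le C(T_l+T_j)\sup_Gv.
\]
Therefore $\rho_j(\sum_{i<j}\ga_i)^{1/(p-1)}\le C_u(\rho_j+d_j)$ for large $j$, which contradicts \eqref{Sminus}. Thus $L=0$. The same applies to $-u$, so every bounded weak solution tends to $0$ at infinity. For two such solutions $u$ and $u'$, the function $(u-u'-\eps)_+\in V_F$ has bounded support. Testing with it shows that $u\le u'$, and uniqueness follows.

\emph{Case 3: the series in \eqref{Sminus} converges.} We construct a nonzero bounded solution with zero data. For large $J$, let $u_J$ be the variational solution with Dirichlet set and data
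\[
(F\cap\{h\le J-11\})\cup\{x\in\clG:h(x)\ge J\}\quad\text{and}\quad\min\{1,(h-J+2)_+\}.
\]
Then $0\le u_J\le1$. Moreover, $u_J=1$ in $U_{J+1}$ and $u_J$ is a supersolution in $U_J^{10}$. By Lemma~\ref{lem-moser}(b), the numbers $N_j$ associated with $u_J$ satisfy $N_{J-7}\ge c_0>0$, with $c_0$ independent of $J$. The mirror statement in Proposition~\ref{prop-step}, with $\psi=\max_{i\le j+4}\psi_i$, gives
\[
N_j-N_{j-6}\le C\rho_{j+4}\biggl(\sum_{i\le j+4}\ga_i\biggr)^{1/(p-1)},\quad10\le j\le J-7.
\]
Hence there is $j_0$ such that $N_{j_0}\ge c_0/2$ for all large $J\equiv j_0+7\pmod 6$. By \eqref{mod} and Lemma~\ref{lem-moser}(a), $[u_J]_{p,U_{j_0}^6}\ge c$ for these $J$.

Let $\eta$ be a cut-off function with bounded support. For large $J$ we have $\eta u_J\in V_F$, and testing with $\eta^pu_J$ bounds $\int\eta^p|\grad u_J|^p\,d\mu$ uniformly. A subsequence therefore converges a.e.\ and weakly in $W$ to some $u\in W_F$, with $0\le u\le1$ and $u\not\equiv0$. Testing with $\eta^p(u_J-u)$ shows that
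\[
\int_G\eta^p\A(x,\grad u_J)\cdot\grad(u_J-u)\,dx\to0.
\]
By Minty's monotonicity argument, $\E(u_J,\phi)\to\E(u,\phi)$ for all $\phi\in W$ with bounded support. Thus $u$ is a weak solution with data $0$.
\end{proof}

We now apply the results to some domains with $w\equiv1$.

\begin{example}[Horns and cones]
Let $r:[0,\infty)\to(0,\infty)$ be Lipschitz. Let $\omega\subset\R^{n-1}$ be a bounded domain with a $(q_0,p)$-Sobolev--Poincar\'e inequality for some $q_0>p$, e.g.\ a John or H\"older domain. Put
\[
G=\{(x',x_n):x_n>0,\ x'\in r(x_n)\omega\},\qquad h(x)=\int_0^{x_n}\frac{dt}{r(t)},
\]
and let $r_j$ be the value of $r$ at the height where $h=j$. Since $d(\log r)/dh=r'$ is bounded, the map $x\mapsto(x'/r(x_n),h(x))$ shows that the sets $r_j^{-1}U_j$ are uniformly bi-Lipschitz equivalent to $\omega\times(0,1)$.

This product satisfies (C3) with $q=p(2-p/q_0)$. To see this, integrate the inequality $\int_\omega|v|^q\le\|v\|_{L^{q_0}(\omega)}^p\|v\|_{L^p(\omega)}^{q-p}$ over the last variable, and use that $\sup_t\|v(\cdot,t)\|_{L^p(\omega)}\le C\|v\|_{W^{1,p}}$ together with the Poincar\'e inequality on the product. Thus $G$ is a chain domain and $\rho_j\simeq r_j^{(p-n)/(p-1)}$. If $\omega$ is Lipschitz, then extension from the cells gives $\ga_j\simeq r_j^{n-p}C_p(r_j^{-1}F_j)$.

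For $r(t)=(1+t)^\alpha$ with $\alpha\le1$, we have $\sum_j\rho_j=\infty$ exactly when $\alpha(n-1)\le p-1$. In that range, bounded solutions are always unique. For larger $\alpha$, \eqref{Splus} reduces to $\sum_j\ga_j=\infty$, while uniqueness requires the stronger condition \eqref{Sminus}.
\end{example}

\begin{example}[Cylinders]
Taking $r\equiv1$ and $\omega$ Lipschitz gives \eqref{cyl}. For compactly supported Lipschitz data, the solutions in~\cite{BM1} are bounded weak solutions in our sense. By uniqueness they coincide with $u_f$, so the two notions of regularity agree.

If $C_p(F_j)\simeq j^{-s}$ with $s>0$, then $\infty$ is regular if and only if $s\le p$. In that case $\la_j\simeq j^{-s/p}$, and for large $j$ the solutions in Theorem~\ref{thm-decay}(b) satisfy
\[
-\log\sup_{\{x_n>j\}}u_f\simeq\begin{cases}j^{1-s/p}&\text{if }s<p,\\ \log j&\text{if }s=p.\end{cases}
\]
\end{example}

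\begin{example}[Layers]
Let $G=\R^k\times\omega$, where $2\le k\le n$ and $\omega\subset\R^{n-k}$ is a bounded Lipschitz domain. Take $h(y,z)=\log_+|y|$ and $r_j=e^j$. Rescaling only the variable $y$ gives (C3), and $\rho_j\simeq e^{j(p-k)/(p-1)}$. If $k=n<p$, then $\ga_j\simeq\ka_j$ whenever $F_j$ is nonempty. So $\infty$ is regular if and only if $F$ is unbounded, in agreement with~\cite[Theorem~1.2]{BBM}.
\end{example}

\section{Failure of the criterion in general domains}\label{s-counter}

In this section $w\equiv1$. We construct $G$ as the product of a domain in the $(x_1,x_n)$-plane with a unit cube in the remaining variables, which are suppressed in the notation.

Let $I_\emptyset=(0,1)$. For a word $\sigma$ in the letters $1,2,3$, let $I_{\sigma1}$, $I_{\sigma2}$ and $I_{\sigma3}$ be the first, third and fifth open fifths of $I_\sigma$. Let $n_k=n_0+k$, where $n_0$ will be chosen later, and put $l_0=0$ and $l_k=l_{k-1}+n_k+1$. The domain consists of \emph{rooms}, those of level $l$ lying in $\{2l<x_n<2l+1\}$, and of thin \emph{corridors}.

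At level $l_k$, $k\ge0$, there is a single comb-shaped room
\[
H_k=\bigl((0,1)\times(2l_k,2l_k+\tfrac14)\bigr)\cup\bigcup_{|\sigma|=n_{k+1}}I_\sigma\times(2l_k,2l_k+1).
\]
At level $l=l_k-d$, where $k\ge1$ and $1\le d\le n_k$, the rooms are $I_\sigma\times(2l,2l+1)$ with $|\sigma|=d$. Those with $d=n_k$ are the \emph{leaves} of the $k$th block. The room $H_k$ corresponds to the empty word in this block.

Each leaf is joined to the tooth of $H_{k-1}$ directly below it. Every other room $\sigma$ of the block is joined to the three rooms $\sigma1,\sigma2,\sigma3$ below it. A corridor between the levels $l-1$ and $l$ has the form $J\times[2l-1,2l]$, where $J$ is an open interval of length $\eps_l$ centred in $I_\sigma$ or $I_{\sigma i}$, respectively. The small numbers $\eps_1\ge\eps_2\ge\dots$ will be chosen below.

The \emph{patch} of a leaf $\sigma$ at level $l$ is the boundary piece $\{\inf I_\sigma\}\times[2l,2l+\frac14]$. Every Dirichlet set $F$ will consist of the base $\{x_n=0\}\cap\clG$ and some patches. The sets $G\cap\{x_n<2l+1\}$ are bounded Lipschitz domains, so the variational solutions and their comparison principle are obtained as in Section~\ref{s-ex}. Lemma~\ref{lem-sub} holds with $h=x_n$.

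The \emph{belt} of a room $R$ at level $l$ is $R\cap\{2l+\frac12<x_n<2l+\frac34\}$. We denote the supremum and infimum of $u$ over it by $\overline u(R)$ and $\underline u(R)$. As in Lemma~\ref{lem-moser}(a), nonnegative subsolutions $v$ in $R$ satisfy
\begin{equation}\label{belt}
\overline v(R)\le C_R\|v\|_{L^p(R)}.
\end{equation}

We consider two coefficients: $a\equiv1$, and the one which equals $b$ in all corridors from a room $\sigma$ down to $\sigma1$, and $1$ elsewhere. Put $\Psi(\xi)=|\xi|^{p-2}\xi$. Let $R\ne H_0$ be a room with lower neighbours $R_i$, one or three in number, and let $a_i$ be the coefficient in the corridor $T_i$ leading to $R_i$. For real numbers $t_i$, define $t=\M((t_i))$ by
\begin{equation}\label{mean}
\sum_ia_i\Psi(t-t_i)=0.
\end{equation}
The mean $\M$ is nondecreasing in each $t_i$ and commutes with affine maps of~$\R$.

\begin{lem}\label{lem-room}
Let $\de_l=2^{-l}/40$. The widths $\eps_l$ can be chosen so that the following holds for both coefficients, all $F$ as above, and all $u=u_f$ with $f\in\D$ and $0\le f\le1$.
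\begin{enumerate}
\item[(a)] If $R$ is a room at level $l\ge1$ with no patch in $F$, then
\[
\overline u(R)\le\M((\overline u(R_i)))+\de_l\quad\text{and}\quad\underline u(R)\ge\M((\underline u(R_i)))-\de_l.
\]
\item[(b)] If $R$ is a leaf at level $l$ whose patch lies in $F$, and $f=0$ on the patch, then $\overline u(R)\le\de_l$. If $f=1$ on the base, then $\underline u(H_0)\ge1-\de_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Constants in this proof depend on $l$ but not on the widths. It suffices to prove the estimates at level $l$ when $\eps_l$ and $\eps_{l+1}/\eps_l$ are small enough, since the widths can then be chosen inductively.

For (b), test with $\zeta^pu$, where $\zeta=1$ in $R$ and $\zeta$ decreases linearly to $0$ along the adjoining corridors. This gives $\int_R|\grad u|^p\,dx\le C\eps_l$. As $u$ has zero trace on the patch and is a subsolution in $R$, Friedrichs' inequality and \eqref{belt} give the claim. The same argument applies to $1-u$ in $H_0$.

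In (a), the second inequality is the first one for $1-u$. Put $t_i=\overline u(R_i)$ and $t=\M((t_i))$. Let $R_i^+$ be the component of $R_i\cap\{x_n>2l-\frac32\}$ adjoining $T_i$, and let $P$ be the union of $R$, the $T_i$ and the $R_i^+$. Let $g$ equal $t_i$ in $R_i^+$ and $t$ in $R$, and be linear in $x_n$ in each $T_i$.

The function $\phi=(u-g)_+$ on $P$ vanishes in the belts of the $R_i$. Extend it as $\zeta^p(u-t)_+$ to the corridors above $R$, with $\zeta$ as before, and by zero elsewhere. This is a test function in $V_F$. By Young's inequality in the upper corridors,
\[
\int_Pa\Psi(\grad u)\cdot\grad\phi\,dx\le C\eps_{l+1}.
\]
Let $\phi_i^+$ and $\phi_i^-$ be the averages of $\phi$ over the top and the bottom of $T_i$. Then
\begin{equation}\label{defect}
\begin{split}
Q&:=\int_Pa\bigl(\Psi(\grad g+\grad\phi)-\Psi(\grad g)\bigr)\cdot\grad\phi\,dx\\
&\le C\eps_{l+1}-\eps_l\sum_ia_i\Psi(t-t_i)(\phi_i^+-\phi_i^-).
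\end{split}
\end{equation}
The integrand is nonnegative, and equals $|\grad\phi|^p$ in $R$ and in each $R_i^+$. Since $0\le\phi\le1$, the energy of $\phi$ in these sets is at most $C\eps_l$.

These sets are fixed Lipschitz domains, so they have a trace inequality with some exponent $s>p$. Writing $\phi_R$ for the average over $R$, and using the Poincar\'e and H\"older inequalities, we get
\begin{equation}\label{trace}
|\phi_i^+-\phi_R|+|\phi_i^-|\le C\eps_l^{1/p-1/s}.
\end{equation}
By \eqref{mean}, the contribution of $\phi_R$ to the sum in \eqref{defect} cancels. Hence
\[
Q/\eps_l\le C(\eps_{l+1}/\eps_l+\eps_l^{1/p-1/s}).
\]
For each $\tau>0$ there is $c_\tau>0$ such that $(\Psi(\xi+\xi')-\Psi(\xi))\cdot\xi'\ge c_\tau|\xi'|$ whenever $|\xi|\le1$ and $|\xi'|\ge\tau$. Therefore
\[
|\phi_1^+-\phi_1^-|\le\frac1{\eps_l}\int_{T_1}|\grad\phi|\,dx\le\tau+\frac Q{c_\tau\eps_l}.
\]
Together with \eqref{trace} and the Poincar\'e inequality in $R$, this makes $\|\phi\|_{L^p(R)}$ as small as we wish. Since $\phi=(u-t)_+$ is a subsolution in $R$, \eqref{belt} completes the proof.
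\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-counter}]
Let $B_k$ be the set of leaves in the $k$th block whose patches lie in $F$. Assign the value $1$ to these leaves and $0$ to the other ones, and propagate the values upwards by the means $\M$. Let $\pi_k$ be the resulting value at $H_k$. Write $\Delta_k=\sum_{l_{k-1}<l\le l_k}\de_l$.

Lemma~\ref{lem-room} and the properties of $\M$ give
\[
\underline u(H_k)\ge\underline u(H_{k-1})-\pi_k-\Delta_k,
\]
since for $R\in B_k$ we trivially have $\underline u(R)\ge\underline u(H_{k-1})-1$. If $f=0$ on the patches of $B_k$, they also give
\[
\overline u(H_k)\le1-\pi_k+\Delta_k.
\]
We draw two conclusions.
\begin{enumerate}
\item[(i)] If $\sum_k\pi_k\le\frac1{20}$, then the solution with data $(1-x_n)_+$ is at least $\frac9{10}$ on the belt of every $H_k$. Thus $\infty$ is irregular.
\item[(ii)] If $\pi_k\to1$, then $\infty$ is regular. Indeed, it suffices to consider $f\in\D$ with $0\le f\le1$ and $f(\infty)=0$. Then $\overline u(H_k)\to0$. For large $k$, we have $u\le\overline u(H_k)$ above the belt of $H_k$, as in \eqref{max2}.
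\end{enumerate}

Let $\nu_i(\sigma)$ be the number of letters $i$ in $\sigma$. With coefficients $(\beta,1,1)$, equation \eqref{mean} gives
\[
\M(t_1,t,t)=\theta_\beta t_1+(1-\theta_\beta)t,\qquad\text{where }\theta_\beta=\frac{\beta^{1/(p-1)}}{\beta^{1/(p-1)}+2^{1/(p-1)}}.
\]
Suppose that $B_k=\{\sigma:\nu_1(\sigma)\in S\}$ for some set $S$. By induction, the rooms $\sigma2$ and $\sigma3$ always receive the same value. Hence $\pi_k$ is the probability that a binomial variable with parameters $n_k$ and $\theta_\beta$ belongs to $S$. For $\beta=1$, the same is true with $\nu_2$ or $\nu_3$ in place of $\nu_1$. By Hoeffding's inequality, such a variable deviates from $n_k\theta_\beta$ by $\tau n_k$ or more with probability at most $2e^{-2\tau^2n_k}$.

For (a), fix $\theta_1<\theta<\theta_b$ and let $B_k=\{\sigma:\nu_1(\sigma)\ge\theta n_k\}$. For the $p$-Laplacian, (i) applies if $n_0$ is large. For the other coefficient, (ii) applies.

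For (b), note that $\theta_1<\frac13$ if $p<2$ and $\theta_1>\frac13$ if $p>2$. Define $F^i$ by
\[
B_k^i=\begin{cases}\{\sigma:\nu_i(\sigma)\ge n_k/3\}&\text{if }p<2,\\ \{\sigma:\nu_i(\sigma)\le n_k/3\}&\text{if }p>2.\end{cases}
\]
Then (i) applies to each $F^i$ if $n_0$ is large. On the other hand, every leaf belongs to some $B_k^i$. For the union we therefore have $\pi_k=1$, and (ii) applies.
\end{proof}

\end{document}
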